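\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The number of topological types of polynomial maps on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two polynomial maps $\C^2\to\C^2$ have the same topological type if they differ by homeomorphisms of the source and of the target. The maps of degree at most $d$ fall into a finite number $T(d)$ of types, and El Hilany and Rose showed that $T(3)\geq 26$ and $T(4)\geq 3\,217$. In this paper, we prove that
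\[
d^{(2-o(1))d^2}\leq T(d)\leq d^{(4+o(1))d^2},
\]
so that $\log T(d)$ has order exactly $d^2\log d$. We also raise the bounds in small degree to $T(3)\geq 100$ and $T(4)\geq 1\,418\,669$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The classification of polynomial maps up to continuous changes of coordinates goes back to Thom~\cite{Tho62}. One calls $f,g:\C^m\to\C^n$ \emph{topologically equivalent} when
\[
\psi\circ f\circ\varphi=g
\]
for some homeomorphisms $\varphi$ of $\C^m$ and $\psi$ of $\C^n$, and the equivalence classes are the \emph{topological types}. In bounded degree their number is finite for $n=1$, by Fukuda~\cite{Fuk76}, and for $m=2$, by Aoki, Noguchi and Sabbah~\cite{AN80,Sab83}. Nakai~\cite{Nak84} showed that it is already infinite for quartic maps $\C^3\to\C^2$.

Let $T(d)$ be the number of topological types of polynomial maps $\C^2\to\C^2$ of degree at most $d$. Quadratic maps were classified by Farnik and Jelonek~\cite{FJ17}, and the singularities of generic maps of given degrees were described by Farnik, Jelonek and Ruas~\cite{FJR20}. El Hilany and Rose~\cite[Theorem 1.1]{ER24} attached invariants to pairs of Newton polygons, and a computer enumeration gave them $T(3)\geq26$ and $T(4)\geq3\,217$. They also remark that polynomials in one variable make $T(d)$ at least exponential in $d$. The survey~\cite{EH25} gives an account of the problem, including a lower bound for polynomial functions. We know of no explicit upper bound for $T(d)$ in the literature.

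Our main result determines the order of growth of $\log T(d)$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $d\geq3$,
\[
2d^2\log d-2d^2\log\log d-Cd^2\ \leq\ \log T(d)\ \leq\ 4d^2\log d+d^2\log\log d+Cd^2 .
\]
The lower bound already holds for proper maps.
\end{theorem}

The maps of degree at most $d$ form a vector space of dimension $N:=(d+1)(d+2)$, and the theorem places $T(d)$ between $(N!)^{1-o(1)}$ and $(N!)^{2+o(1)}$. In the two degrees treated in~\cite{ER24}, we prove the following without a computer.

\begin{theorem}\label{thm:small}
We have $T(3)\geq100$ and $T(4)\geq1\,418\,669$.
\end{theorem}

\begin{remark}
We do not know whether $\log T(d)/(d^2\log d)$ converges, and we have not been able to narrow the interval $[2,4]$ containing its limit points. The exact values of $T(3)$ and $T(4)$ also remain open.
\end{remark}

\subsection*{Idea of proof and organization of the paper}
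The invariants that we use are collected in~\S\ref{sec:invariants}. The lower bound is proved in~\S\ref{sec:lower}. We prescribe about $d/\log d$ critical lines whose images meet in $d^{4-o(1)}$ points, at the cost of only $o(d^2)$ coefficients. The remaining coefficients are used to make the rest of the discriminant pass through about $d^2$ of these points, and through no others. A linking argument, in the spirit of Guerville-Ball\'e and Meilhan~\cite{GM16}, shows that homeomorphisms can permute the points in few ways. Hence the topological type nearly determines the chosen subset.

The upper bound rests on two results. Proposition~\ref{prp:trivial} in~\S\ref{sec:trivial} shows that a family of maps is topologically trivial when a suitable family of curves in the target is equisingular. Blowing up the target for this purpose is Sabbah's idea~\cite{Sab83}. Theorem~\ref{thm:strata} in~\S\ref{sec:strata} bounds the number of equisingular strata in an algebraic family of curves. For our maps, each drop in dimension multiplies degrees by $O(d^6)$. We recover a factor $d^{2-o(1)}$ because conditions at different singular points can be imposed in any order. The two results are combined in~\S\ref{sec:proof}. Theorem~\ref{thm:small} is proved in~\S\ref{sec:small}, which depends only on Lemma~\ref{lem:critical}.

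\section{Topological invariants from critical curves}\label{sec:invariants}

We use coordinates $(x,y)$ on the source and $(u,v)$ on the target. The Jacobian determinant of $f$ is denoted by $J(f)$, and $\cC_f:=\{J(f)=0\}$. The first lemma is standard (compare~\cite[\S2]{ER24}).

\begin{lemma}\label{lem:critical}
Let $f,g$ be dominant polynomial maps with $\psi\circ f\circ\varphi=g$. Then $\varphi$ maps the irreducible components of $\cC_g$ onto those of $\cC_f$, and $\#g^{-1}(\psi(w))=\#f^{-1}(w)$ for all $w\in\C^2$.
\end{lemma}

\begin{proof}
The curve $\cC_f$ is the set of points at which $f$ is not locally injective. Remove from it any finite set containing its singular points. The closures of the connected components of what remains are the irreducible components. This proves the first assertion, and the second is clear.
\end{proof}

\begin{lemma}\label{lem:linking}
Let $a>1$ be prime to $d$. Consider the two coordinate axes, $k\geq1$ curves $\{u^d=\alpha v\}$, and $k$ curves $\{u^d=\beta v^a\}$, with all constants $\alpha,\beta$ non-zero. Let $\Lambda$ be the set of points of $(\C^*)^2$ lying on one curve of each kind. The homeomorphisms of $\C^2$ that preserve each of these $2k+2$ curves induce at most $4\,(d(a-1))^{k^2}$ permutations of $\Lambda$.
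\end{lemma}

\begin{proof}
In $(\C^*)^2$, the curves of the two kinds are translates of the subtori with directions $(1,d)$ and $(a,d)$. Our homeomorphisms act on $\pi_1((\C^*)^2)=\Z^2$ and preserve both vectors up to sign. So those acting trivially form a subgroup of index at most four.

Let $\psi$ be in this subgroup, and suppose that it fixes a point $w\in L\cap L'\cap(\C^*)^2$, where $L$ and $L'$ are of different kinds. Lift $\psi$ to the universal cover $\C^2$ so as to fix a point over $w$. The lift commutes with deck translations. The preimages of $L$ and $L'$ are two transverse families of parallel lines, each permuted transitively by these translations. The lift preserves one line in each family, hence every line, and so it fixes all their intersection points.

Thus the subgroup acts on the $d(a-1)$ points of $L\cap L'\cap(\C^*)^2$ through a group acting freely. The bound follows, as there are $k^2$ pairs $(L,L')$.
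\end{proof}

\section{Discriminants through prescribed points}\label{sec:lower}

This section proves the lower bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
The proper polynomial maps $\C^2\to\C^2$ of degree $d$ have at least $\exp(2d^2\log d-2d^2\log\log d-O(d^2))$ topological types.
\end{theorem}

\subsection{The family}
Let $d$ be large. One of the two largest integers below $d/2$ is prime to $d$; call it $a$. Put
\[
m:=a-1,\qquad k:=\lfloor d/\log d\rfloor,\qquad e:=d-4k-4,\qquad r:=\big\lfloor\tbinom e2/m\big\rfloor .
\]
Then $r\leq d$, $2r\leq k^2$, and $2rm=d^2-O(d^2/\log d)$.

Let $P(x):=\prod_{i=-k}^k(x-i)$. For $\lambda=(\lambda_i)_{0<|i|\leq k}$, Hermite interpolation gives a polynomial $F_\lambda=A(x)y+B(x)y^a$, linear in $\lambda$, such that $\partial_xF_\lambda=0$ on $\{P=0\}$ and
\[
F_\lambda(0,y)=0,\qquad F_\lambda(i,y)=\lambda_iy\quad(i>0),\qquad F_\lambda(j,y)=\lambda_jy^a\quad(j<0).
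\]
Its degree is at most $4k+1+a<d-2$. We consider the maps
\begin{equation}\label{eq:family}
f=\big(\varepsilon F_\lambda+P^2G,\ \ y^d+y^2P^2H\big),\qquad \varepsilon\in\C,\quad\deg G,\deg H\leq e,
\end{equation}
whose components have degrees at most $d-2$ and $d$. The lines $x=i$, for $|i|\leq k$, and the line $y=0$ are critical. Suppose that $\varepsilon$, all $\lambda_i$, and $G(x,0)$ are non-zero. Then $x=0$ and $y=0$ are mapped onto the coordinate axes, and the other lines are mapped bijectively onto
\begin{equation}\label{eq:curves}
L_i=\{u^d=(\varepsilon\lambda_i)^dv\}\quad(i>0),\qquad L_j=\{u^d=(\varepsilon\lambda_j)^dv^a\}\quad(j<0).
\end{equation}

Let $Q=\ell_1\cdots\ell_e$ be a product of general affine linear functions. The $\binom e2$ nodes of $\{Q=0\}$ lie off $\{yP=0\}$, and $y^{dm}\neq1$ on $\{P=Q=0\}$. We \emph{select} $rm$ nodes and assign to each selected node $p$ an $m$-th root of unity $\zeta_p$, using each root $r$ times.

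\begin{lemma}\label{lem:base}
There is $H_0$ of degree at most $e$ such that $h:=y^d+y^2P^2H_0$ equals $\zeta_p$ at each selected node $p$, vanishes at the other nodes, and restricts on each line $\ell_j=0$ to a polynomial of degree $d$ having no $m$-th root of unity as a critical value.
\end{lemma}

\begin{proof}
The polynomial $Q/(\ell_i\ell_j)$ vanishes at all nodes but one. So polynomials of degree at most $e$ take arbitrary values at the nodes, and the first two conditions can be met.

Now add $\sum c_j\,xQ/\ell_j$ to $H_0$, with general $c_j\in\C$. On $\ell_j=0$ this changes $h$ by $c_j\theta$, where $\theta:=xy^2P^2Q/\ell_j$ has degree $d$ on that line. Let $\zeta^m=1$. By Sard's theorem, the zeros of the new function $h-\zeta$ outside $\{\theta=0\}$ are simple. Its zeros at nodes are simple because those of $\theta$ are. At the remaining zeros of $\theta$ we have $yP=0$, and so $h=y^d\neq\zeta$.
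\end{proof}

The \emph{base map} $f_*:=(P^2Q,h)$ is the member of~\eqref{eq:family} with parameters $(\varepsilon,\lambda,G,H)=(0,\mathbf 1,Q,H_0)$.

\begin{lemma}\label{lem:local}
There are a neighborhood $\cN$ of these parameters, constants $\eta,c>0$, and for each selected node $p$ a function $\phi_p(v)$ on $|v-\zeta_p|<\eta$, holomorphic in $v$ and on $\cN$, with the following properties.
\begin{enumerate}
\item[(a)] Every map $f$ with parameters in $\cN$ is proper. If $\zeta^m=1$ and $w=(u,v)$ is within $\eta$ of $(0,\zeta)$, then
\[
\#f^{-1}(w)=d(d-2)-\#\big(f^{-1}(w)\cap\{P=0\}\big)-\#\{p\mid\zeta_p=\zeta,\ u=\phi_p(v)\}.
\]
\item[(b)] All second divided differences of $\phi_p$ have modulus at least $c$.
\item[(c)] At the base map, $(G,H)\mapsto(\phi_p(\zeta_p),\phi_p'(\zeta_p))_p$ vanishes and is a submersion.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:base}, the leading forms of $P^2Q$ and $h$ have no common factor. So nearby maps are proper. Their fibres over points near $(0,\zeta)$ have $d(d-2)$ points with multiplicity, all close to $f_*^{-1}(0,\zeta)$. The latter fibre has three kinds of points.

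Those on a single line $\ell_j=0$ are regular points of $f_*$, by Lemma~\ref{lem:base}.

Those on a line $x=i$ satisfy $y^d=\zeta$ and $Q\neq0$. They have multiplicity two, and $J(f_*)$ is $x-i$ times a unit there. Since $x-i$ divides $J(f)$ throughout the family, the line remains the whole critical curve nearby.

The others are the nodes $p$ with $\zeta_p=\zeta$. At such a node, the level curve of $h$ is smooth and transverse to both lines. Use local coordinates $(\sigma,v)$ with $v=f_2$ and $\sigma$ a fixed linear function. For the base map, $f_1$ has a non-degenerate critical point at $p$, and $\partial_\sigma^2f_1(p)\neq0$. Hence $p$ has multiplicity two, and for nearby maps the critical curve $\partial_\sigma f_1=0$ is parametrized by $v\mapsto z(v)$. Its image is the graph of $\phi_p(v):=f_1(z(v))$. For the base map, $\phi_p(\zeta)=\phi_p'(\zeta)=0$, and $\phi_p''(\zeta)$ is the Hessian determinant of $f_1$ divided by $\partial_\sigma^2f_1$, so it is non-zero. This proves (a) and (b).

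We have $df_1=\phi_p'(v)\,df_2$ at $z(v)$. So a variation $\dot f$ of the map gives
\[
\dot\phi_p(v)=\dot f_1(z(v))-\phi_p'(v)\,\dot f_2(z(v)).
\]
At the base map, it follows that $\dot\phi_p(\zeta_p)=\dot f_1(p)$, and that $\dot\phi_p'(\zeta_p)=-\phi_p''(\zeta_p)\dot f_2(p)$ when $\dot f_1\equiv0$. The variations of $G$ and $H$ take arbitrary values at the nodes, which proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
By Lemma~\ref{lem:local}(c) and the implicit function theorem, there is $\eta'>0$ with the following property. For each selected node $p$, take two points $(u_p,v_p)$ and $(u'_p,v'_p)$ within $\eta'$ of $(0,\zeta_p)$, such that $|u_p-u'_p|<\eta'|v_p-v'_p|$. If $|\varepsilon|$ and all $|\lambda_i-1|$ are less than $\eta'$, then there are $G,H$, giving parameters in $\cN$, for which the graph of each $\phi_p$ contains its two points. Indeed, the value $\phi_p(v_p)$ and the divided difference of $\phi_p$ at $v_p,v_p'$ are holomorphic in all the data. They specialize to $\phi_p(\zeta_p)$ and $\phi_p'(\zeta_p)$.

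Let $\Lambda$ be the set of Lemma~\ref{lem:linking} for the curves~\eqref{eq:curves}. In $(\C^*)^2$, the intersection $L_i\cap L_j$, for $j<0<i$, is given by
\[
v^m=(\lambda_i/\lambda_j)^d,\qquad u^d=(\varepsilon\lambda_i)^dv .
\]
Fix $\lambda$ very close to $\mathbf 1$, with the $k^2$ ratios $(\lambda_i/\lambda_j)^d$ distinct. Then each point of $\Lambda$ lies on exactly two of the curves. Near each $m$-th root of unity there are $k^2$ values of $v$, and each carries $d$ points of $\Lambda$. These values do not depend on $\varepsilon$, while the $u$-coordinates are proportional to $\varepsilon$. We may therefore fix $\varepsilon\neq0$ so small that all first and second divided differences formed from points of $\Lambda$ with distinct $v$-coordinates have modulus less than $\min(\eta',c)$, and all points of $\Lambda$ are within $\min(\eta,\eta')$ of the points $(0,\zeta)$.

Form a subset $S\subset\Lambda$ by choosing, near each root of unity, $2r$ of the $k^2$ values of $v$ and one point over each. The number of such subsets is
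\begin{equation}\label{eq:subsets}
\Big(\tbinom{k^2}{2r}d^{2r}\Big)^m\geq(k^2/2)^{2rm}=\exp\big(2d^2\log d-2d^2\log\log d-O(d^2)\big).
\end{equation}
Distribute the points of $S$ in pairs among the selected nodes. We obtain a map $f_S$ for which the graph of each $\phi_p$ contains its pair. By Lemma~\ref{lem:local}(b), no graph contains a third point of $\Lambda$. Hence Lemma~\ref{lem:local}(a) gives
\begin{equation}\label{eq:recover}
S=\{w\in\Lambda\mid\#f_S^{-1}(w)<d(d-2)-2\}.
\end{equation}

Fix $S$. For each $S'$ such that $f_{S'}$ is equivalent to $f_S$, choose homeomorphisms with $\psi_{S'}\circ f_{S'}\circ\varphi_{S'}=f_S$. By Lemma~\ref{lem:critical}, $\psi_{S'}$ sends each axis and each curve~\eqref{eq:curves} to the image of a component of $\cC_{f_S}$. This leaves at most $(2d)^{2k+2}$ possibilities for the list of these images. If $S'$ and $S''$ give the same list, then $\psi_{S''}^{-1}\circ\psi_{S'}$ preserves each of the $2k+2$ curves, and it sends $S'$ to $S''$ by~\eqref{eq:recover}. By Lemma~\ref{lem:linking}, one topological type contains at most
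\[
(2d)^{2k+2}\cdot4\,(dm)^{k^2}=\exp\big(O(d^2/\log d)\big)
\]
of the maps $f_{S'}$. Dividing~\eqref{eq:subsets} by this number finishes the proof.\qed

\section{Topological triviality from equisingular curves}\label{sec:trivial}

\subsection{Preliminaries on equisingularity}
A \emph{family of curves} consists of reduced curves $B_\tau\subset\PP^2$ of constant degree whose reduced equations depend holomorphically on $\tau$ in a disc $\DD\ni0$. We shrink $\DD$ without further mention.

\begin{definition}
A family is \emph{equisingular at $w\in B_0$} if, near $w$, it can be resolved by successively blowing up sections over $\DD$ contained in the singular locus of its reduced total transform. Here \emph{resolved} means that this transform is locally $s_1=0$ or $s_1s_2=0$ in coordinates $(s_1,s_2,\tau)$. The family is \emph{equisingular} if this holds at every point of $B_0$.
\end{definition}

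In affine coordinates $(u,v)$, the \emph{vertical} lines $u=\mathrm{const}$ meet in a point $o$ at infinity. Let $B\not\ni o$ be a curve with reduced equation $\bar\Gamma$. We write $\kappa(B,w)$ for the intersection multiplicity of $\bar\Gamma$ and $\partial_v\bar\Gamma$ at $w$, and call $w$ a \emph{polar point} if it is positive. Every affine singular point is polar. The number $\kappa(B,w)$ is also the order of the discriminant of the Weierstrass polynomial of $\bar\Gamma$ at $w$. Under a small deformation of $\bar\Gamma$, it is the sum of the corresponding numbers at the polar points near $w$.

\begin{theorem}[Zariski]\label{thm:zariski}
Let $B_\tau$ be a family of curves missing $o$, and let $w$ be an affine singular point of $B_0$. If, for each small $\tau$, the polar points of $B_\tau$ near $w$ lie on one vertical line, then the family is equisingular at $w$.
\end{theorem}

The hypothesis says that the discriminant of the Weierstrass polynomial is a power of some $u-u(\tau)$ times a unit. This is the discriminant criterion of~\cite{Zar65}; see also~\cite[p.~623]{Tei77} and~\cite{Par20}.

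\subsection{Lifting the trivialization}

\begin{proposition}\label{prp:trivial}
Let $g_\tau:\C^2\to\C^2$ be a holomorphic family of dominant polynomial maps of bounded degree, whose first components are monic in $y$ of constant degree. Let $B_\tau$ be an equisingular family of curves containing the line at infinity, and let $\cU\subset\C^2\times\DD$ be its complement. Suppose that $g(p,\tau):=(g_\tau(p),\tau)$ is a finite unramified covering over $\cU$, and that $xy\neq0$ on $g^{-1}(\cU)$.
\begin{enumerate}
\item[(a)] Along every radius of $\DD$ there are homeomorphisms $\Phi_\tau,\Psi_\tau$ of $\C^2$, continuous in $\tau$ and starting at the identity, with $g_\tau\circ\Phi_\tau=\Psi_\tau\circ g_0$ and $\Psi_\tau(B_0\cap\C^2)=B_\tau\cap\C^2$.
\item[(b)] Let $K_\tau\supset\{0,1\}$ be the zero set of a non-zero polynomial in $u$ of bounded degree, holomorphic in $\tau$. Suppose that $B_\tau\cap\C^2$ is the union of the vertical lines over $K_\tau$ and of a curve that is finite and unramified over $\C\setminus K_\tau$. Then $\Psi_\tau$ can be chosen to send vertical lines onto vertical lines.
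\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Part 1.} We first complete the covering. Let $\cY\to\PP^2\times\DD$ be a resolution of the family, with reduced total transform $\cE$. The covering over $\cU=\cY\setminus\cE$ extends to a finite map $\cZ\to\cY$ with $\cZ$ normal~\cite{GR58}. Locally, it is dominated by the covering obtained by extracting roots of $s_1$ and $s_2$. So $\cZ$ is locally the product of a normal surface with $\DD$. We write $Y_\tau,E_\tau,Z_\tau$ for the fibres over $\tau$.

The function $x$ is a root of the resultant of $g_1-u$ and $g_2-v$ with respect to $y$, which is not identically zero, and $y$ is a root of $g_1-u$. Hence both are meromorphic on $\cZ$. They have no zeros or poles over $\cU$. So each local branch of $x$ or $y$ is $s_1^\alpha s_2^\beta$ times a unit, with $\alpha,\beta\in\mathbb Q$. Blowing up the section $s_1=s_2=0$ replaces $(\alpha,\beta)$ by $(\alpha,\alpha+\beta)$ and $(\alpha+\beta,\beta)$. By Euclid's algorithm, after finitely many such steps we have $\alpha\beta\geq0$ for all branches. Then $(x,y)$ defines holomorphic maps
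\[
q_\tau:Z_\tau\longrightarrow\PP^1\times\PP^1,
\]
depending holomorphically on $\tau$. They are birational, so their fibres are connected by Zariski's main theorem.

\textbf{Part 2.} Over a radius of $\DD$, choose a smooth vector field on $\cY$ that lifts the unit radial field and is tangent to all components of $\cE$. Such fields exist locally and can be glued by a partition of unity. The flow gives diffeomorphisms $(Y_0,E_0)\to(Y_\tau,E_\tau)$. They respect the components of $\cE$, so they descend to homeomorphisms $\Psi_\tau$ of $\C^2$.

The flow lifts to the covering over $\cU$. The points of $Z_\tau$ over $b\in Y_\tau$ correspond to the connected components of the preimage of $W\setminus E_\tau$, for a small polydisc $W\ni b$. So the lift extends to homeomorphisms $\widetilde\Phi_\tau:Z_0\to Z_\tau$, continuous in $\tau$ (this is Fox's completion~\cite{Fox57}). They match the irreducible curves lying over $E_0$ with those lying over $E_\tau$.

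All curves contracted by $q_\tau$ lie over $E_\tau$. A curve is contracted exactly when its class is sent to zero in $H_2(\PP^1\times\PP^1)$, and the maps $q_\tau\circ\widetilde\Phi_\tau$ are homotopic. So $\widetilde\Phi_\tau$ matches the contracted curves. As the fibres of $q_\tau$ are connected, it descends to a homeomorphism of $\PP^1\times\PP^1$. The preimage of $\PP^1\times\PP^1\setminus\C^2$ is the union of the curves along which $x$ or $y$ has a pole. These are matched too, because the exponents $\alpha,\beta$ do not depend on $\tau$. We obtain a homeomorphism $\Phi_\tau$ of $\C^2$. The identity $g_\tau\circ\Phi_\tau=\Psi_\tau\circ g_0$ holds on a dense set, hence everywhere. This proves (a).

\textbf{Part 3.} In case (b), the points of $K_\tau\cup\{\infty\}$ are disjoint holomorphic sections $c_j(\tau)$. Otherwise two lines of $B_\tau$ would merge, and the equation of $B_0$ would not be reduced. At least three of these lines pass through $o$, so the resolution blows up $o$, and $u:\cY\to\PP^1$ is holomorphic. All further centres lie over the sections $c_j$.

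Choose a lift to $\PP^1\times\DD$ of the radial field which, near each $c_j$, keeps $u-c_j(\tau)$ constant (or $1/u$, for $c_j=\infty$). Near a point of $\cY$ over $c_j$, this function is a monomial in suitable coordinates $s_1,s_2$. So the field has a local lift tangent to $\cE$. Away from the sections, $(u,\tau)$ is a submersion on both $\cY$ and $\cE$, and again there is such a lift. Glue these lifts and use the result in Part~2. Its flow sends fibres of $u$ to fibres of $u$.
\end{proof}

\section{Equisingular strata of a family of curves}\label{sec:strata}

\subsection{Preliminaries on degrees and subdiscriminants}
For an irreducible affine variety $X$ and a real number $\delta\geq1$, put $\|X\|_\delta:=\delta^{\dim X}\deg X$. If $X_1,X_2,\ldots$ are the irreducible components of a subset of $X$ defined by any number of equations of degree at most $\delta$, then
\begin{equation}\label{eq:bezout}
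\textstyle\sum_i\|X_i\|_\delta\leq\|X\|_\delta .
\end{equation}
This form of B\'ezout's inequality (see~\cite{Hei83}) follows by imposing one equation at a time.

For a polynomial $W=c\prod(v-\alpha_i)$ with $c\neq0$, the \emph{subdiscriminants} are
\[
\Delta_\rho(W):=c^{2\rho-2}\sum_{\#I=\rho}\ \prod_{i,j\in I,\ i<j}(\alpha_i-\alpha_j)^2 .
\]
Each $\Delta_\rho$ is a polynomial of degree $2\rho-2$ in the coefficients of $W$. The number of distinct roots of $W$ is the largest $\rho$ with $\Delta_\rho(W)\neq0$. For this $\rho$, the number $\Delta_\rho(W)$ is $c^{2\rho-2}$ times the product of the multiplicities of the roots times the discriminant of the monic reduced polynomial.

\begin{lemma}\label{lem:test}
For integers $r\geq\rho\geq1$ and $\kappa\geq1$, there is a polynomial $\Theta$ of degree at most $4\kappa$ in the coefficients of a power series $\sum a_{ij}u^iv^j$, with the following property. Assume that $a_{ij}=0$ whenever $2i+j<r$. If $a_{0r}=0$, then $\Theta=0$. Otherwise, $\Theta$ is $a_{0r}^{3\kappa+1}$ times the coefficient of $u^\kappa$ in $\Delta_\rho(W)$, where $W$ is the Weierstrass polynomial of the series in $v$.
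\end{lemma}

\begin{proof}
By Hensel's lemma, this coefficient is a universal polynomial in the ratios $b_{ij}:=a_{ij}/a_{0r}$, with $(i,j)\neq(0,r)$ and $2i+j\geq r$. Rescaling $u$ and $v$ shows that each of its monomials $\prod_\nu b_{i_\nu j_\nu}$ satisfies
\[
\textstyle\sum_\nu i_\nu=\kappa,\qquad\sum_\nu(j_\nu-r)=-\rho(\rho-1)\leq0 .
\]
Every factor has $3i_\nu+j_\nu-r\geq1$, so there are at most $3\kappa$ factors. Multiplying by $a_{0r}^{3\kappa+1}$ gives a polynomial of degree $3\kappa+1$ that is divisible by $a_{0r}$.
\end{proof}

\subsection{The number of strata}
Let $\Gamma(t;z_0,z_1,z_2)$ be a polynomial of total degree at most $D$, homogeneous of positive degree in $z$, with $t$ in an affine space. Let $X$ be an irreducible subvariety of that space, and let $X^\circ\subset X$ be a Zariski open subset on which $\Gamma(t;\cdot)\not\equiv0$. For $t\in X^\circ$, let $B_t\subset\PP^2$ be the reduced curve defined by $\Gamma(t;\cdot)$. A holomorphic arc $t(\tau)$ in $X^\circ$ is \emph{equisingular} if $B_{t(\tau)}$ is an equisingular family of curves.

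\begin{theorem}\label{thm:strata}
Let $\sim$ be an equivalence relation on $X^\circ$ such that $t(\tau)\sim t(0)$, for small $\tau$, along every equisingular arc. Let $1\leq s\leq D$ be an integer, and put $\delta:=4D^3/s$. Then the number of equivalence classes is at most
\[
D\,(\dim X+1)\,(2D^4)^s\,\|X\|_\delta .
\]
\end{theorem}

\begin{proof}
Let $\cF\subset X^\circ$ be a finite set of pairwise inequivalent points whose curves have the same degree $m$. As $m\leq D$, it is enough to prove
\begin{equation}\label{eq:goal}
\#\cF\leq(\dim X+1)(2D^4)^s\|X\|_\delta .
\end{equation}
Parts 1 and 2 construct a forest of varieties, Part 3 attaches terminal varieties to its vertices, and Part 4 counts them.

\textbf{Part 1. The roots.} Choose affine coordinates on $\PP^2$ that are general for the curves $B_t$, $t\in\cF$. We call them the \emph{global} coordinates. The subdiscriminants $\Delta_\rho(t,u)$ of $\Gamma(t;1,u,v)$ in $v$ have degree at most $2D^2\leq\delta$. Let $X_m\subset X$ be defined by $\Delta_\rho(t,\cdot)\equiv0$ for all $\rho>m$, and put $\Delta:=\Delta_m$. Let $S$ be the open subset of $X_m\cap X^\circ$ on which $o\notin B_t$ and $\Delta(t,\cdot)$ has degree $m(m-1)$. It contains $\cF$.

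For $t\in S$, the curve $B_t$ has degree $m$ and is transverse to the line at infinity. The roots of $\Delta(t,\cdot)$ are the $u$-coordinates of its polar points. Its reduced equation $\bar\Gamma_t$, taken up to scalars, is continuous on $S$, because any limit of these equations is a form of degree $m$ vanishing on the limit curve. It is therefore holomorphic along arcs.

The vertices of depth $i$ of our forest will be irreducible subvarieties $V\subset X_m\times\C^{2i}$ containing a point over $\cF$. For $\xi\in V$ over $t\in S$, we write $B_\xi:=B_t$. The roots of the forest are the components of $X_m$ that meet $\cF$. By~\eqref{eq:bezout}, the sum of their weights $\|V\|_\delta$ is at most $\|X\|_\delta$.

\textbf{Part 2. The children of a vertex $V$.} Choose new affine coordinates on $\PP^2$ that are general both for the curves of $\cF$ and for the general curve $B_\xi$, $\xi\in V$. So each polar point of these curves is either a singular point with no vertical tangent, or a smooth point with a simple vertical tangent. Let $\Sigma_j\subset V\times\C^2$ be the components of the closure of the set of pairs $(\xi,w)$, with $\xi$ general and $w$ a polar point of $B_\xi$. They have dimension $\dim V$. Their fibres over a point $\xi$ above $\cF$ consist of polar points of $B_\xi$, by continuity of $\bar\Gamma_t$. Let $\kappa_j$ be the general value of $\kappa(B_\xi,w)$ on $\Sigma_j$. We claim that
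\begin{equation}\label{eq:polar}
\textstyle\sum_j\kappa_j\deg\Sigma_j\leq D^2\deg V .
\end{equation}

The components $Y$ of $\{\Gamma=0\}\subset V\times\C^2$ that dominate $V$ have total degree at most $D\deg V$. On a general fibre, write $\Gamma=\prod\Gamma_Y^{n_Y}$ and $\bar\Gamma=\prod\Gamma_Y$. Modulo $\Gamma_Y$, we have
\[
\partial_v^{n_Y}\Gamma=n_Y!\,(\partial_v\Gamma_Y)^{n_Y}\prod_{Y'\neq Y}\Gamma_{Y'}^{n_{Y'}} .
\]
This does not vanish on any component of $\{\Gamma_Y=0\}$, and it is a multiple of $\partial_v\bar\Gamma$ modulo $\Gamma_Y$. Hence the sum over $Y$ of the intersection cycles $Y\cdot\{\partial_v^{n_Y}\Gamma=0\}$ contains $\Sigma_j$ with multiplicity at least $\kappa_j$. B\'ezout's theorem gives~\eqref{eq:polar}.

Let $r$ and $\rho$ be the orders at $w$ of $\Gamma$ and $\bar\Gamma$ on the vertical line, for general $(\xi,w)\in\Sigma_j$. By the choice of coordinates, the Taylor coefficient of $\Gamma$ at $w$ with exponents $(i,l)$ vanishes when $2i+l<r$. This holds at general points of $\Sigma_j$, and hence on all of it. Lemma~\ref{lem:test}, applied with $r,\rho,\kappa_j$, gives a polynomial $\Theta_j(\xi,w)$ of degree at most $4\kappa_jD$ that is non-zero at general points of $\Sigma_j$.

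The \emph{children} of $V$ are those components of the sets $\Sigma_j\cap\{\Theta_j=0\}$ that contain a point over $\cF$. They have dimension $\dim V-1$, and by~\eqref{eq:polar} their total degree is at most $4D^3\deg V$. So their total weight is at most $s\|V\|_\delta$. By induction,
\begin{equation}\label{eq:level}
\sum_{V\text{ of depth }i}\|V\|_\delta\leq s^i\|X\|_\delta,\qquad 0\leq i\leq\dim X,
\end{equation}
and there are no deeper vertices.

Let $\xi\in V$ lie over $\cF$. Call a singular point $w$ of $B_\xi$ \emph{active} if $(\xi,w)$ lies on a child of $V$. We claim that \emph{if $w$ is not active, then every arc in $V$ starting at $\xi$ is equisingular at $w$.}

Indeed, suppose that $(\xi,w)\in\Sigma_j$, so that $\Theta_j(\xi,w)\neq0$. Near this point of $\Sigma_j$, the Weierstrass polynomial $W$ of $\Gamma$ has degree $r$ and varies continuously. Hence its subdiscriminants of index greater than $\rho$ vanish at $(\xi,w)$, while $\Delta_\rho(W)$ has order at most $\kappa_j$. This means that $\kappa(B_\xi,w)\leq\kappa_j$.

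Now let $\xi'\in V$ be a general point near $\xi$. Every polar point of $B_{\xi'}$ near $w$ belongs to some $\Sigma_j$ through $(\xi,w)$, and so contributes at least $\kappa(B_\xi,w)$. The contributions add up to $\kappa(B_\xi,w)$, so there is exactly one such point. Distinct polar points persist under small deformations, so the same is true for every $\xi'$ near $\xi$. The claim follows from Theorem~\ref{thm:zariski}.

\textbf{Part 3. Terminal varieties.} Return to the global coordinates. For a vertex $V$, an integer $0\leq q<s$, and $k_1,\ldots,k_q\in\{1,\ldots,D^2\}$, consider the subset of $V\times\C^q$ defined by
\[
\partial_u^l\Delta(t,u_j)=0,\qquad 1\leq j\leq q,\quad 0\leq l<k_j .
\]
Its irreducible components, for all these choices, are the \emph{terminal varieties} of $V$. By~\eqref{eq:bezout}, their total degree is at most
\begin{equation}\label{eq:terminal}
\sum_{q<s}D^{2q}(2D^2)^{\dim V+q}\deg V\leq(2D^4)^s\|V\|_\delta .
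\end{equation}
The fibre of a terminal variety $V'$ over $t\in\cF$ is finite. Being a linear section, it has at most $\deg V'$ points.

We say that $V'$ \emph{belongs to} $t\in\cF$ if it has a point $\xi'$ over $t$ such that every arc in $V'$ starting at $\xi'$ is equisingular. This happens for at most one $t$. To see this, consider the smooth points of $V'$ over $S$ at which $\Delta$ has the largest number of distinct roots. They form a connected Zariski open set. By Theorem~\ref{thm:zariski}, all arcs in this set are equisingular, so it lies over a single equivalence class. Some arc starting at $\xi'$ enters the set for all small $\tau\neq0$. Hence that class is the class of $t$.

Suppose that $\xi\in V$ lies over $t\in\cF$ and has $q<s$ active points $w_1,\ldots,w_q$. Let $u_j$ be their first global coordinates, and let $k_j$ be the order of $\Delta(t,\cdot)$ at $u_j$. Then $\xi':=(\xi,u_1,\ldots,u_q)$ lies on a terminal variety $V'$ for these $k_j$. Along an arc in $V'$ starting at $\xi'$, the polynomial $\Delta$ keeps a root of order at least $k_j$ near $u_j$, and so has no other root there. The arc is thus equisingular at each $w_j$, by Theorem~\ref{thm:zariski}. It is equisingular at the other singular points by Part~2. Hence $V'$ belongs to $t$.

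\textbf{Part 4. Counting.} For each $t\in\cF$, we grow a tree of pairs $(V,\xi)$, starting from a root $V\ni t$ with $\xi=t$. If a pair has at least $s$ active points, choose $s$ of them. For each chosen $w$, pass to the point $(\xi,w)$ on a child containing it. If there are fewer than $s$ active points, stop.

This is a finite tree in which every internal node has $s$ successors. If $b_i(t)$ is the number of its leaves of depth $i$, then
\[
\textstyle\sum_i b_i(t)\,s^{-i}=1 .
\]
Distinct leaves have distinct points $\xi$. By Part~3, each leaf gives a point over $t$ on a terminal variety that belongs to $t$. So $b_i(t)$ is at most the total degree of the terminal varieties at depth $i$ that belong to $t$. Summing over $t$, and using~\eqref{eq:level} and~\eqref{eq:terminal}, we get
\[
\#\cF=\sum_i s^{-i}\sum_{t\in\cF}b_i(t)\leq\sum_{i=0}^{\dim X}s^{-i}\,(2D^4)^s\,s^i\|X\|_\delta .
\]
This is~\eqref{eq:goal}.
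\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:lower}, only the upper bound remains. Put $s:=\lceil d^2/\log d\rceil$. After linear changes of coordinates, a non-constant map of degree at most $d$ lies in one of the affine spaces
\[
\cP_e:=\{f\mid\deg f_2\leq d,\ \deg f_1=e,\ \text{the coefficient of $y^e$ in $f_1$ is }1\},
\]
with $1\leq e\leq d$. These have dimension at most $N$. For $f\in\cP_e$, let
\[
R(f;u,v,x):=\prod_{y:\,f_1(x,y)=u}\big(f_2(x,y)-v\big)=\sum_iR_i(f;u,v)\,x^i
\]
be the resultant in $y$. It is non-zero for each $f$, and the $R_i$ have degree at most $2d$ in $(f,u,v)$. We apply Theorem~\ref{thm:strata}, with $\sim$ the topological equivalence, separately to dominant and non-dominant maps.

\begin{proof}[Proof for dominant maps]
We use Canny's perturbation of the resultant~\cite{Can90}. Put $f^\sigma:=f+\sigma\cdot(x^d,y^d)$, and consider the Macaulay resultant in degrees $(d,d,2d)$,
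\[
\operatorname{Res}\big(f_1^\sigma-u,\ f_2^\sigma-v,\ xy\,J(f^\sigma)\big)=\sum_jM_j(f;u,v)\,\sigma^j .
\]
It has total degree at most $6d^2$ in $(f,u,v,\sigma)$. For fixed $f$ and large $\sigma$, the leading forms of $f^\sigma$ are coprime and $J(f^\sigma)\not\equiv0$. The resultant then vanishes only on the curve $f^\sigma(\{xy\,J(f^\sigma)=0\})$. So for each $f$, some $M_j(f;\cdot)$ is non-zero.

For each pair $(i,j)$, let $X$ run over the components of the subset of $\cP_e$ on which $R_{i'}\equiv0$ for $i'>i$ and $M_{j'}\equiv0$ for $j'<j$. Let $X^\circ$ consist of the dominant maps in $X$ with $R_iM_j\not\equiv0$. These sets cover all dominant maps in $\cP_e$. Let $\Gamma$ be $z_0$ times the homogenization of $R_iM_j$ in $(u,v)$. We may take $D=17d^2$.

Let $f_\tau$ be an equisingular arc in $X^\circ$. Over $\{R_i\neq0\}$, the coordinate $x$ is locally bounded, and so is $y$ because $f_1$ is monic. Thus the family is proper there.

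Next, let $f\in X^\circ$, and let $p$ be a zero of $xy\,J(f)$. This polynomial is non-zero, so by Hurwitz's theorem there are zeros $p_\sigma\to p$ of $xy\,J(f^\sigma)$ as $\sigma\to0$. The resultant vanishes at $f^\sigma(p_\sigma)$. Dividing by $\sigma^j$ and passing to the limit gives $M_j(f;f(p))=0$.

Hence the hypotheses of Proposition~\ref{prp:trivial}(a) hold for $g_\tau=f_\tau$, and $f_\tau$ is equivalent to $f_0$ for small $\tau$. So Theorem~\ref{thm:strata} applies, with $\delta=O(d^4\log d)$. By~\eqref{eq:bezout}, we have $\sum_X\|X\|_\delta\leq\delta^N$ for each $(e,i,j)$. The number of types of dominant maps is therefore at most
\[
d^{O(1)}(2D^4)^s\delta^N=\exp\big(4d^2\log d+d^2\log\log d+O(d^2)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof for non-dominant maps]
Suppose that $f\in\cP_e$ and $J(f)\equiv0$. The closure of the image of $f$ is an irreducible curve. It contains the image of the line $x=0$, so it is $\{R_0=0\}$. In particular, if $f_2$ vanishes on that line, then $f_2=0$. So for fixed $f_1$, the possible $f_2$ form a vector space of dimension at most $d+1$. The set $\{J(f)\equiv0\}\subset\cP_e$ thus has dimension at most $N/2+d+1$. It is defined by quadrics, so its components have total degree at most $2^N$.

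We consider the finite map $g:=(f_1,x)$ and the non-zero polynomial
\[
E(f;u,v):=v\cdot\big(f_1(v,0)-u\big)\cdot\operatorname{Disc}_y\big(f_1(v,y)-u\big)\cdot R_0(f;u,v).
\]
Its zero set contains the images under $g$ of the two axes and of $\cC_g$, as well as the image of $f$. It has degree $O(d)$ in $(f,u)$, and degree $O(d^2)$ in $v$.

Fix the degree $i$ of $E$ in $v$, with leading coefficient $E_i(f;u)$, and fix the number $\rho$ of its distinct roots for general $u$. Let $X$ run over the components of the subset of $\{J(f)\equiv0\}$ on which the higher coefficients and the higher subdiscriminants vanish identically. Put
\[
K(f;u):=u(u-1)\,E_i\,\Delta_\rho(E),
\]
and let $X^\circ:=\{f\in X\mid K(f;\cdot)\not\equiv0\}$. Let $\Gamma$ be $z_0$ times the homogenization of $EK$. All these polynomials have degree at most some $D=O(d^3)$.

Along an equisingular arc $f_\tau$ in $X^\circ$, Proposition~\ref{prp:trivial}(b) applies to $g_\tau$, with $K_\tau$ the zero set of $K(f_\tau;\cdot)$. Take $p\in\C^2$ such that the first coordinate of $f_0(p)$ is not in $K_0$. Consider the two paths
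\[
\tau\mapsto f_\tau(\Phi_\tau(p))\qquad\text{and}\qquad\tau\mapsto\Psi_\tau(f_0(p)).
\]
Since $\Psi_\tau$ preserves vertical lines, both have the same first coordinate as $\Psi_\tau(g_0(p))$, and this avoids $K_\tau$. Both lie on $\{E(f_\tau;\cdot)=0\}$, which is an unramified covering over the complement of $K_\tau$. They start at the same point, so they coincide. By density, $f_\tau\circ\Phi_\tau=\Psi_\tau\circ f_0$.

So Theorem~\ref{thm:strata} applies again, now with $\delta=O(d^7\log d)$. The number of types of non-dominant maps is at most
\[
d^{O(1)}(2D^4)^s\,2^N\delta^{N/2+d+1}=\exp\big((\tfrac72+o(1))\,d^2\log d\big).
\]
Adding the two bounds proves Theorem~\ref{thm:main}.
\end{proof}

\section{On counting types in degrees three and four}\label{sec:small}

Put $\Pi:=xy$ if $d=3$, and $\Pi:=x(y^2-(x-1)^2)$ if $d=4$. We call the components of $\{\Pi=0\}$ its \emph{sides}, and their intersection points its \emph{vertices}. For $d=4$ they form a triangle. We show that the topological type of a suitable map $(x\Pi,h)$ remembers the ramification of $h$ on the sides, and then count the possibilities.

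\subsection{Recovering the sides}

\begin{lemma}\label{lem:sides}
Let $h_0$ have degree at most $d$ and be non-constant on $x=0$. For general $\alpha,\beta\in\C$, the map $f=(x\Pi,\ h_0+(\alpha+\beta y)\Pi)$ is dominant, the side $x=0$ is critical, and every component of $\cC_f$ homeomorphic to $\C$ is a side.
\end{lemma}

\begin{proof}
Direct computation gives $J(f)=x\big(K+\Pi(\alpha E_1+\beta E_2)\big)$, where $K:=J(x\Pi,h_0)/x$ and
\[
(E_1,E_2)=(1,\ 3y)\ \text{ if }d=3,\qquad(E_1,E_2)=(2y,\ 4y^2-4x^2+6x-2)\ \text{ if }d=4 .
\]
We have $\deg K\leq2d-3=\deg(\Pi E_2)$, and $K=2\,\partial_x\Pi\,\partial_yh_0\not\equiv0$ on $x=0$. So $K/(\Pi E_1)$ has a pole along $x=0$, while $E_2/E_1$ is non-constant on this line. These two functions are therefore algebraically independent.

By Bertini's theorem, the general member of the net spanned by $K,\Pi E_1,\Pi E_2$ is the union of the fixed components, which are sides other than $x=0$, and one irreducible curve. That curve specializes, without dropping degree, to a curve containing $\{xE_2=0\}$. So it has at least two points at infinity, and it is not homeomorphic to $\C$.
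\end{proof}

Assume that $h$ is non-constant on every side, except that for $d=3$ we allow it to be constant on $y=0$. The \emph{passport} of $h$ consists of the following data, taken up to a simultaneous renaming of the values:
\begin{itemize}
\item for each side, the degree $n$ of $h$ on it and, if $n\geq1$, the partition of $n$ given by the multiplicities in each fibre;
\item for each vertex, the value of $h$ there, and its multiplicity on each side through it on which $h$ is non-constant.
\end{itemize}
The \emph{deficiency} of a partition of $n$ is $n$ minus its number of parts. On a side of degree $n\geq1$, the deficiencies add up to $n-1$.

\begin{proposition}\label{prp:passport}
Every such collection of data, with all degrees at most $d$, is the passport of the second component of a map as in Lemma~\ref{lem:sides}. Two equivalent maps of this kind have the same passport, up to exchanging the sides $y=\pm(x-1)$ when $d=4$.
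\end{proposition}

\begin{proof}
By a theorem of Thom~\cite{Tho65}, any partitions of $n$ with total deficiency $n-1$ occur as the fibres of a polynomial of degree $n$ over any prescribed distinct values. A side has at most two vertices, and an affine change of variable moves any two distinct points to them. So we obtain polynomials on the sides that agree at the vertices. The space of such tuples of degree at most $d$ has dimension $7$ for $d=3$, and $12$ for $d=4$. This is the dimension of the space of plane polynomials of degree at most $d$ modulo multiples of $\Pi$. Hence each tuple extends to some $h_0$, and adding $(\alpha+\beta y)\Pi$ does not change the passport.

By Lemma~\ref{lem:sides}, the line $u=0$ is the only curve that is the image of a critical component homeomorphic to $\C$. By Lemma~\ref{lem:critical}, an equivalence preserves this line, and hence its preimage $\{\Pi=0\}$. It also preserves the side $x=0$, since another side is critical only when it is contracted. The multiplicities of $h$ on the sides are local degrees, so they are preserved as well.
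\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
Let $c(z)$ count the partitions of $n$ by deficiency. Let $c_1(z)$ and $c_2(z)$ do the same with one marked part, and with an ordered pair of marked parts, where only the sizes of the marked parts are recorded:
\[
\begin{array}{c|l|l|l}
n&c&c_1&c_2\\\hline
1&1&1&0\\
2&1+z&1+z&1\\
3&1+z+z^2&1+2z+z^2&1+2z\\
4&1+z+2z^2+z^3&1+2z+3z^2+z^3&1+3z+3z^2
\end{array}
\]
At most nine critical values on the sides are not values at vertices. Take them from a fixed set of nine elements. Passports are then orbits of the symmetric group $S_9$, and we count them by Burnside's lemma. Suppose that a permutation has $X,Y,Z$ cycles of lengths $1,2,3$. The number of choices of data on one side, with $n\geq1$, that it fixes is
\begin{equation}\label{eq:character}
\sum_{n=1}^d\,[z^{n-1}]\ \omega(z)\,c(z)^Xc(z^2)^Yc(z^3)^Z,
\end{equation}
where $\omega$ accounts for the fibres over the values at the vertices.

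The mean over $S_9$ of a product of falling factorials $(X)_i(Y)_j(Z)_l$ is $2^{-j}3^{-l}$ whenever $i+2j+3l\leq9$. So in all the means below we may treat $X,Y,Z$ as independent Poisson variables with parameters $1,\frac12,\frac13$.

For $d=3$ we have $\omega=c_1$, and~\eqref{eq:character} equals $\chi:=\binom X2+4X+3+Y$. The means of $\chi$ and $\chi^2$ are $8$ and $90$. Allowing $h$ to be constant on $y=0$, we get $90+8=98$ passports, and thus $98$ types of dominant maps. The maps $(0,0)$ and $(x,0)$ give two more types. Hence $T(3)\geq100$.

For $d=4$, the two ends of a side may have different values or the same value, and the value at the third vertex may or may not be new. This gives $\omega=c_1^2c,\ c_1^2,\ c_2c$ or $c_2$, and~\eqref{eq:character} equals, respectively,
\begin{align*}
\chi_1&=\tbinom X3+10\tbinom X2+34X+48+(X+6)Y+Z,\\
\chi_2&=\tbinom X3+9\tbinom X2+25X+23+(X+5)Y+Z,\\
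\chi_3&=\tbinom X3+9\tbinom X2+22X+14+(X+5)Y+Z,\\
\chi_4&=\tbinom X3+8\tbinom X2+14X+(X+4)Y+Z.
\end{align*}
The three vertices have three, two or one distinct values. So the number of passports is the mean of $\chi_1^3+3\chi_2^2\chi_3+\chi_4^3$.

For three factors $p_i(X)+q_i(X)Y+Z$, put $\mu_i:=p_i+\frac12q_i+\frac13$. The mean of their product over $Y$ and $Z$ is
\[
\mu_1\mu_2\mu_3+\sum_{\mathrm{cyclic}}\mu_1\big(\tfrac12q_2q_3+\tfrac13\big)+\big(\tfrac12q_1q_2q_3+\tfrac13\big).
\]
The means of $X^0,\ldots,X^9$ are the Bell numbers $1$, $1$, $2$, $5$, $15$, $52$, $203$, $877$, $4140$, $21147$. The three groups of terms then give
\[
\begin{array}{lrcl}
\chi_1^3:&1\,501\,189\tfrac16+7\,945+182\tfrac56&=&1\,509\,317,\\[2pt]
\chi_2^2\chi_3:&412\,102\tfrac16+3\,616+117\tfrac56&=&415\,836,\\[2pt]
\chi_4^3:&79\,209\tfrac16+1\,233+70\tfrac56&=&80\,513.
\end{array}
\]
There are thus $1\,509\,317+3\cdot415\,836+80\,513=2\,837\,338$ passports. By Proposition~\ref{prp:passport}, at most two of them give the same topological type. Hence $T(4)\geq1\,418\,669$.\qed

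\end{document}
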